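\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MA}{MA}

\setkomafont{title}{\normalfont\Large}
\title{A short proof of the characterization of smooth unitarily invariant valuations on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for two theorems of Knoerr on continuous, dually epi-translation invariant, $\U(n)$-invariant valuations on convex functions on $\C^n$: a valuation of degree $k$ is determined by its restrictions to the spaces $\C^q\times\R^{k-2q}$, and a smooth valuation has a unique representation by two families of Monge--Amp\`ere-type operators. Both are deduced from the fact that a smooth $2$-homogeneous function is a quadratic form. No classification of invariant differential forms, no Rumin operator and no approximation by smooth valuations is needed.
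\end{abstract}

\section{Introduction}

By Hadwiger's theorem \cite{Hadwiger}, the intrinsic volumes span the continuous valuations on convex bodies that are invariant under rigid motions. Alesker \cite{Alesker} showed that one still obtains a finite-dimensional space if the rotations are replaced by a compact group acting transitively on the sphere, such as $\U(n)$. For this group, Bernig and Fu \cite[Theorem 3.2]{BernigFu} proved that a translation invariant valuation of degree $k$ is determined by its restrictions to the real subspaces
\begin{align*}
E_{k,q}:=\C^q\times\R^{k-2q}\times\{0\}\subset\C^n,\qquad q\in I_k:=\left\{q\in\mathbb{Z}:\max(0,k-n)\le q\le \tfrac k2\right\}.
\end{align*}
This article is concerned with the counterpart of their result for convex functions.

Let $V$ be a finite-dimensional Euclidean space with scalar product $(\cdot,\cdot)$, and let $\Conv(V,\R)$ be the set of convex functions $V\to\R$, topologized by locally uniform convergence. A map $\mu:\Conv(V,\R)\to\R$ is a \emph{valuation} if
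\begin{align*}
\mu(\max(f,h))+\mu(\min(f,h))=\mu(f)+\mu(h)
\end{align*}
whenever $f$, $h$ and $\min(f,h)$ are convex. It is \emph{dually epi-translation invariant} if adding an affine function to $f$ does not change $\mu(f)$. We write $\VConv_k(V)$ for the space of continuous valuations with this property that satisfy $\mu(tf)=t^k\mu(f)$ for $t\ge0$. It carries the topology of uniform convergence on compact sets, and for $k=0$ it consists of the constants. If $\pi_E$ is the orthogonal projection onto a subspace $E\subset V$, the \emph{restriction} $\pi_{E*}\mu\in\VConv_k(E)$ is given by $\pi_{E*}\mu(f):=\mu(f\circ\pi_E)$.

For $V=\C^n\cong\R^{2n}$, let $\VConv_k(\C^n)^{\U(n)}$ consist of those $\mu$ with $\mu(f\circ g)=\mu(f)$ for all $g\in\U(n)$. After Colesanti, Ludwig and Mussnig \cite{CLM1} had classified the rotation invariant valuations, Knoerr studied this space in \cite{Knoerr}. His description of its smooth elements is the starting point of the full classification in \cite{KnoerrDecomposition}.

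\subsection{Main results}

The four theorems below are due to Knoerr \cite[Theorems 1--4]{Knoerr}. Our contribution is a new proof of the first two.

\begin{maintheorem}\label{thm:vanishing}
Let $0\le k\le 2n$ and $\mu\in\VConv_k(\C^n)^{\U(n)}$. Then $\mu=0$ precisely when $\pi_{E_{k,q}*}\mu=0$ for every $q\in I_k$.
\end{maintheorem}

Set $I_k':=\{q\in I_k:0<2q<k\}$. Smooth valuations and the measure-valued operators $\Theta^n_{k,q}$, $\Upsilon^n_{k,q}$ are recalled in Definitions \ref{def:smooth} and \ref{def:operators}.

\begin{maintheorem}\label{thm:smooth}
Let $0\le k\le 2n$. The smooth elements of $\VConv_k(\C^n)^{\U(n)}$ are exactly the functionals
\begin{align}\label{eq:representation}
f\mapsto\sum_{q\in I_k}\int_{\C^n}\phi_q(|z|^2)\,d\Theta^n_{k,q}(f;z)+\sum_{q\in I_k'}\int_{\C^n}\psi_q(|z|^2)\,d\Upsilon^n_{k,q}(f;z)
\end{align}
with $\phi_q,\psi_q\in C_c^\infty([0,\infty))$. If $k\ge1$, the valuation determines all $\phi_q$ and $\psi_q$.
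\end{maintheorem}

In \cite{Knoerr}, Theorem \ref{thm:smooth} is proved first. A smooth valuation is represented by an invariant differential form, using \cite{KnoerrSmooth,KnoerrPWS}. These forms are classified with the help of Park's theorem on constant invariant forms and the Lefschetz decomposition, and they are then reduced modulo the kernel of the symplectic Rumin operator. Theorem \ref{thm:vanishing} follows by approximation. We are not aware of another proof of either result.

We argue in the opposite order, and none of these steps occurs. As in \cite{Knoerr}, we begin by evaluating $\mu$ on sums of exponentials, which gives the next statement (see also \cite{CLM4}). Here $\Gr_k(V)$ is the set of $k$-dimensional real subspaces of $V$.

\begin{maintheorem}\label{thm:klain}
Let $0\le k\le\dim V$. An element of $\VConv_k(V)$ whose restriction to each $E\in\Gr_k(V)$ vanishes is zero.
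\end{maintheorem}

The restriction of $\mu$ to $E\in\Gr_k(V)$ has a density with respect to the Monge--Amp\`ere measure. Let $L(E,w)$ be the Laplace transform of this density at $w\in E$. The key observation is Proposition \ref{prop:quadratic}: when $E$ turns around a fixed $(k-1)$-dimensional subspace containing $w$, the number $L(E,w)$ is a quadratic form in the remaining direction. For invariant $\mu$, a unitary reflection removes the mixed term of this form, and Theorem \ref{thm:vanishing} follows directly for all continuous valuations. The same observation shows that the density on $E_{k,q}$ is determined by its values on at most two lines. Matching these values with $\phi_q$ and $\psi_q$ proves Theorem \ref{thm:smooth}.

Finally, let $\VConv_k(\C^n)^{\U(n),sm}$ be the space described in Theorem \ref{thm:smooth}, and let $\VConv_{k,q}(\C^n)^{\U(n),sm}$ consist of its elements that restrict to zero on $E_{k,p}$ for all $p\in I_k\setminus\{q\}$.

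\begin{maintheorem}\label{thm:sum}
For $0\le k\le 2n$,
\begin{align*}
\VConv_k(\C^n)^{\U(n),sm}=\bigoplus_{q\in I_k}\VConv_{k,q}(\C^n)^{\U(n),sm}.
\end{align*}
\end{maintheorem}

Several ingredients have precedents. Lemma \ref{lem:exponentials}, the proof of Theorem \ref{thm:klain}, the formulas in Proposition \ref{prop:restriction} and the uniqueness argument in Theorem \ref{thm:smooth} come from \cite{Knoerr}; we prove all of them here. Proposition \ref{prop:quadratic} can also be read off from the deeper result \cite[Theorem B]{KnoerrPWS}, which describes the relevant transforms in terms of products of minors and which we do not use. The reflection argument is modeled on Hermitian integral geometry, where Klain functions are affine in the squared cosine of each K\"ahler angle \cite{BernigFu,FuNotes,Tasaki}. Classifying valuations by matching their restrictions is Klain's method \cite{Klain}; see \cite{BHO,CLM4} for related versions of it.

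Apart from standard analysis, including Whitney's theorem on even functions \cite{Whitney}, we quote only Theorems \ref{thm:GW}, \ref{thm:top} and \ref{thm:cycle}. None of them involves the unitary group, and the last one serves only to define the functionals \eqref{eq:representation}.

\subsection{Plan of the article}

Section \ref{sec:general} treats valuations without unitary invariance and contains Proposition \ref{prop:quadratic} and the proof of Theorem \ref{thm:klain}. In Section \ref{sec:unitary} we prove Theorem \ref{thm:vanishing} and describe the densities on $E_{k,q}$. In Section \ref{sec:smooth} we compute the densities of the valuations \eqref{eq:representation} and deduce Theorems \ref{thm:smooth} and \ref{thm:sum}.

All four theorems are immediate for $k=0$, since the valuations are then constant and $\Theta^n_{0,0}(f)$ is the Lebesgue measure. From now on, $k\ge1$.

\section{Dually epi-translation invariant valuations}\label{sec:general}

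\subsection{The Laplace transform of Goodey--Weil distributions}

The following functional version of a construction of Goodey and Weil \cite{GoodeyWeil} is our source of regularity.

\begin{theorem}[Knoerr \cite{KnoerrSupport} Theorem 2]\label{thm:GW}
Given $\mu\in\VConv_k(V)$, there is a compactly supported distribution $\GW(\mu)$ on $V^k$ such that, for all smooth convex $f_1,\dots,f_k$,
\begin{align*}
\GW(\mu)[f_1\otimes\dots\otimes f_k]=\frac1{k!}\frac{\partial^k}{\partial t_1\cdots\partial t_k}\Big|_0\mu(t_1f_1+\dots+t_kf_k),\qquad t_j\ge0.
\end{align*}
\end{theorem}

In particular, $\mu(f)=\GW(\mu)[f^{\otimes k}]$ for smooth convex $f$. Such functions are dense in $\Conv(V,\R)$, so $\GW(\mu)$ determines $\mu$. The Laplace transform of a compactly supported distribution extends to an entire function and determines the distribution. Hence
\begin{align*}
F(w_1,\dots,w_k):=k!\,\GW(\mu)\left[\exp(w_1,\cdot)\otimes\dots\otimes\exp(w_k,\cdot)\right]
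\end{align*}
is a smooth function on $V^k$, and $F=0$ implies $\mu=0$.

For $f\in\Conv(E,\R)$, the Monge--Amp\`ere measure $\MA_E(f)$ assigns to a Borel set the volume of its image under the subdifferential of $f$. It equals $\det D^2f(x)\,dx$ if $f$ is smooth.

\begin{theorem}[Colesanti--Ludwig--Mussnig \cite{CLM} Theorem 5]\label{thm:top}
If $\dim E=k$, then $\VConv_k(E)$ consists exactly of the functionals $f\mapsto\int_E\rho\,d\MA_E(f)$ with $\rho\in C_c(E)$.
\end{theorem}

Fix $\mu\in\VConv_k(V)$. For $E\in\Gr_k(V)$ we may thus write $\pi_{E*}\mu=\int_E\rho_E\,d\MA_E$, and we call $\rho_E$ the \emph{density} of $\mu$ on $E$. It is unique: we have $\MA_E(|\cdot-x|)=\kappa_k\delta_x$, where $\kappa_k$ is the volume of the unit ball of $E$, and therefore
\begin{align}\label{eq:density}
\rho_E(x)=\kappa_k^{-1}\mu\big(|\pi_E(\cdot-x)|\big),\qquad x\in E.
\end{align}
Set
\begin{align*}
L(E,w):=\int_E\rho_E(x)\exp(w,x)\,dx,\qquad w\in E.
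\end{align*}

\begin{lemma}[compare \cite{Knoerr} Lemma 2.6]\label{lem:exponentials}
For $E\in\Gr_k(V)$ and $w_1,\dots,w_k\in E$,
\begin{align*}
F(w_1,\dots,w_k)=|w_1\wedge\dots\wedge w_k|^2\,L(E,w_1+\dots+w_k).
\end{align*}
\end{lemma}

\begin{proof}
Let $M$ be the square matrix whose columns are the $w_j$, written in an orthonormal basis of $E$. On $E$, the function $f=\sum_jt_j\exp(w_j,\cdot)$ has the Hessian $M\operatorname{diag}\big(t_j\exp(w_j,x)\big)M^T$. Since $f=f\circ\pi_E$, taking determinants gives $\mu(f)=t_1\cdots t_k(\det M)^2L(E,\sum_jw_j)$. Now apply Theorem \ref{thm:GW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klain}]
Any $k$ vectors lie in some $E\in\Gr_k(V)$. If all densities vanish, Lemma \ref{lem:exponentials} thus gives $F=0$, so $\mu=0$.
\end{proof}

\subsection{Dependence on the subspace}

\begin{proposition}\label{prop:quadratic}
Let $H\in\Gr_{k-1}(V)$ and $0\ne w\in H$. There is a quadratic form $Q_{H,w}$ on $H^\perp$ such that
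\begin{align*}
L(H\oplus\R v,w)=Q_{H,w}(v)\quad\text{for all unit vectors }v\in H^\perp.
\end{align*}
\end{proposition}

\begin{proof}
Since $w\neq0$, there is a basis $w_1,\dots,w_{k-1}$ of $H$ with sum $w$. Define a smooth function on $H^\perp$ by
\begin{align*}
Q(v):=\frac{F(w_1-v,w_2,\dots,w_{k-1},v)}{|w_1\wedge\dots\wedge w_{k-1}|^2}.
\end{align*}
The arguments of $F$ have sum $w$ and wedge product $w_1\wedge\dots\wedge w_{k-1}\wedge v$. By Lemma \ref{lem:exponentials}, $Q(tv)=t^2L(H\oplus\R v,w)$ for $|v|=1$ and $t\in\R$. Thus $Q$ is smooth and $2$-homogeneous, so $Q(v)=\frac12D^2Q(0)[v,v]$.
\end{proof}

\subsection{Smooth valuations on convex functions}

\begin{definition}[\cite{Knoerr,KnoerrPWS}]\label{def:smooth}
We say that $\mu\in\VConv_k(V)$ is smooth if its translate $f\mapsto\mu(f(\cdot+x))$ is a smooth function of $x\in V$ with values in $\VConv_k(V)$.
\end{definition}

Let $V$ be oriented and $N=\dim V$. By a \emph{form of type $k$} we mean a smooth $N$-form on $V\times V$ that has degree $k$ in the differentials of the second factor and whose coefficients depend only on the first factor. For smooth $f$, put $G_f(x):=(x,\nabla f(x))$. Fu's differential cycle $D(f)$ \cite{Fu} is a current that extends integration over this graph to all $f\in\Conv(V,\R)$.

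\begin{theorem}[Knoerr \cite{KnoerrSmooth}]\label{thm:cycle}
Let $\omega$ be a form of type $k$ with coefficients in $C_c^\infty(V)$. Then $\mu_\omega(f):=D(f)[\omega]$ belongs to $\VConv_k(V)$, and $\mu_\omega(f)=\int_VG_f^*\omega$ for smooth convex $f$.
\end{theorem}

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item The densities of a smooth valuation are smooth functions.
\item The valuations $\mu_\omega$ in Theorem \ref{thm:cycle} are smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:density}. For the second, we may take $\omega=h\tau$ with $h\in C_c^\infty(V)$ and a constant form $\tau$. As $f$ ranges over a compact subset of $\Conv(V,\R)$, the distributions $h\mapsto D(f)[h\tau]$ are pointwise bounded by Theorem \ref{thm:cycle}, hence equicontinuous by the Banach--Steinhaus theorem. So $h\mapsto\mu_{h\tau}$ is a continuous linear map $C_c^\infty(V)\to\VConv_k(V)$. Moreover, $\mu_{h\tau}(f(\cdot+x))=\mu_{h(\cdot-x)\tau}(f)$, by a change of variables for smooth $f$ and by continuity in general. As $x\mapsto h(\cdot-x)$ is a smooth map into $C_c^\infty(V)$, the claim follows.
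\end{proof}

\section{Restrictions of unitarily invariant valuations}\label{sec:unitary}

In this section $\mu\in\VConv_k(\C^n)^{\U(n)}$ need not be smooth. Orthogonality refers to the real scalar product, and $e_1,\dots,e_n$ is the standard basis of $\C^n$. By \eqref{eq:density},
\begin{align}\label{eq:invariance}
\rho_{gE}(gx)=\rho_E(x)\quad\text{and}\quad L(gE,gw)=L(E,w)\qquad\text{for }g\in\U(n).
\end{align}

\subsection{Reduction to the extremal subspaces}

Call a real subspace $S\subset\C^n$ \emph{extremal} if it is a unitary image of $\C^q\times\R^r\times\{0\}$ for some $q,r\ge0$. If $S$ is extremal and $e$ is a unit vector orthogonal to $\C S:=S+iS$, then $S\oplus\R e$ and $S\oplus\C e$ are extremal as well.

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Suppose that $\mu\ne0$, although $\mu$ restricts to zero on every $E_{k,q}$. By \eqref{eq:invariance}, $L(E,\cdot)=0$ for every extremal $E\in\Gr_k(\C^n)$. On the other hand, $F\neq0$, so Lemma \ref{lem:exponentials} yields $E_0\in\Gr_k(\C^n)$ and $w\in E_0$ with $L(E_0,w)\ne0$. By continuity we can take $w\ne0$.

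Call a pair $(S,T)$ of real subspaces \emph{admissible} if
\begin{itemize}
\item $S$ is extremal, $T\perp\C S$, and $\dim S+\dim T=k$;
\item either $w\in S$, or $S=0$ and $w\in T$;
\item $L(S\oplus T,w)\ne0$.
\end{itemize}
The pair $(0,E_0)$ is admissible. Choose an admissible pair for which $\dim S$ is maximal. Since $S\oplus T$ cannot be extremal, $T\ne0$. Pick a unit vector $e\in T$, taking $e=w/|w|$ if $S=0$, and set
\begin{align*}
W:=(\C S\oplus\C e)^\perp,\qquad T':=T\cap W,\qquad H:=S\oplus\R e\oplus T'.
\end{align*}
Note that $w\in S\oplus\R e$. As $T\cap e^\perp\subset\R ie\oplus W$, the space $T'$ has codimension at most one in $T\cap e^\perp$. The codimension is not zero, because $(S\oplus\R e,T')$ would then be admissible. Hence
\begin{align*}
S\oplus T=H\oplus\R(u+v),\qquad u\in\R ie,\quad v\in W,
\end{align*}
where $u+v$ is a unit vector in $H^\perp$. Since $ie\perp H$, both $u$ and $v$ lie in $H^\perp$.

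Let $Q:=Q_{H,w}$. The unitary map that equals $-1$ on $W$ and $1$ on $W^\perp$ preserves $H$, fixes $w$ and $u$, and sends $v$ to $-v$. So $Q(u+v)=Q(u-v)$ by \eqref{eq:invariance}, and the parallelogram law gives
\begin{align*}
Q(u)+Q(v)=Q(u+v)=L(S\oplus T,w)\ne0.
\end{align*}
If $Q(u)\ne0$, then $(S\oplus\C e,T')$ is admissible. If $Q(v)\ne0$, then $(S\oplus\R e,T'\oplus\R v)$ is admissible. Both cases contradict the maximality of $\dim S$. The converse implication is trivial.
\end{proof}

\subsection{The densities on the extremal subspaces}

Write the points of $E=E_{k,q}$ as $z=(z',z'')\in\C^q\times\R^{k-2q}$. The group $\U(q)\times\mathrm{O}(k-2q)$ acts on $E$ by restrictions of unitary maps. By \eqref{eq:invariance}, $\rho_E(z)$ and $L(E,z)$ therefore depend only on $|z'|$ and $|z''|$. In particular, $\rho_E$ is radial if $q\notin I_k'$.

\begin{proposition}\label{prop:shape}
Let $q\in I_k'$ and $E=E_{k,q}$. Then
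\begin{align*}
|z|^2\rho_E(z)=|z'|^2\rho_E(|z|e_1)+|z''|^2\rho_E(|z|e_{q+1})\qquad\text{for all }z\in E.
\end{align*}
\end{proposition}

\begin{proof}
We first prove the identity for $h:=L(E,\cdot)$ in place of $\rho_E$. Put $e:=e_1$, $e':=e_{q+1}$ and $H:=E\cap(ie)^\perp$, so that $e,e'\in H$ and $ie,ie'\in H^\perp$. For real $c,s$ with $c^2+s^2=1$, define $g\in\U(n)$ by $ge=ce+se'$, $ge'=se-ce'$ and $ge_j=e_j$ for all other $j$. Then $gH=H$, $g(ce+se')=e$, and $gE=H\oplus\R(c\,ie+s\,ie')$. For $t>0$, Proposition \ref{prop:quadratic} and \eqref{eq:invariance} give
\begin{align*}
h\big(t(ce+se')\big)=L(gE,te)=Q_{H,te}(c\,ie+s\,ie').
\end{align*}
The right side is a quadratic form in $(c,s)$ and the left side is even in $s$. Both thus equal $c^2h(te)+s^2h(te')$, which is the identity for $h$.

To pass from $h$ to $\rho_E$, let $R_\alpha$ be the rotation of $E$ by the angle $\alpha$ in the plane $\R e\oplus\R e'$, with $R_{\pi/2}e=e'$. We have just seen that on each sphere about $0$, $h(z)$ is an affine function of $|z'|^2$. For fixed $z$, the function $\alpha\mapsto h(R_\alpha z)$ is therefore a linear combination of $1$, $\cos2\alpha$ and $\sin2\alpha$. It follows that
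\begin{align*}
\tfrac12\left(h\circ R_\alpha+h\circ R_{-\alpha}\right)=\cos^2\!\alpha\cdot h+\sin^2\!\alpha\cdot h\circ R_{\pi/2}.
\end{align*}
The Laplace transform on $C_c(E)$ is injective and commutes with rotations, so $\rho_E$ satisfies the same relation. Evaluating it at $te$ yields
\begin{align*}
\rho_E\big(t(\cos\alpha\,e+\sin\alpha\,e')\big)=\cos^2\!\alpha\;\rho_E(te)+\sin^2\!\alpha\;\rho_E(te').
\end{align*}
This is the claim, since $\rho_E(z)$ depends only on $|z'|$ and $|z''|$.
\end{proof}

\section{Characterization of smooth $\U(n)$-invariant valuations}\label{sec:smooth}

\subsection{Two families of Monge--Amp\`ere-type operators}

Let $z_j=x_j+iy_j$ and $\zeta_j=\xi_j+i\eta_j$ be the coordinates on the two factors of $\C^n\times\C^n$. Put $\sigma_j:=dx_j\wedge dy_j$ and orient $\C^n$ by $\sigma:=\sigma_1\wedge\dots\wedge\sigma_n$. Following \cite{Knoerr}, set
\begin{align*}
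\theta_0&:=\sum_j dx_j\wedge dy_j, & \gamma_2&:=\sum_j(x_jdy_j-y_jdx_j),\\
\theta_1&:=\sum_j(dx_j\wedge d\eta_j-dy_j\wedge d\xi_j), & \beta_1&:=\sum_j(x_jd\xi_j+y_jd\eta_j),\\
\theta_2&:=\sum_j d\xi_j\wedge d\eta_j, & \beta_2&:=\sum_j(x_jd\eta_j-y_jd\xi_j).
\end{align*}
Up to constant factors, these are real or imaginary parts of Hermitian products of $z$, $dz$ and $d\zeta$, so they are invariant under the diagonal action of $\U(n)$. For $q\in I_k$ and $q\in I_k'$ respectively, we obtain the following forms of type $k$:
\begin{align*}
\theta^n_{k,q}&:=\theta_0^{n-k+q}\wedge\theta_1^{k-2q}\wedge\theta_2^q,\\
\upsilon^n_{k,q}&:=\beta_1\wedge\beta_2\wedge\theta_0^{n-k+q}\wedge\theta_1^{k-2q}\wedge\theta_2^{q-1}-\lambda\,\beta_1\wedge\gamma_2\wedge\theta_0^{n-k+q}\wedge\theta_1^{k-2q-1}\wedge\theta_2^{q}.
\end{align*}
Here $\lambda>0$ is a fixed constant. In \cite{Knoerr}, Definition 4.1 corresponds to $\lambda=\frac12$, while the formula directly after it has $\lambda=2$. Our proof holds for every $\lambda>0$ and so covers both normalizations.

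\begin{definition}\label{def:operators}
Let $c_{n,k,q}:=\big((n-k+q)!\,(k-2q)!\,q!\big)^{-1}$. For $f\in\Conv(\C^n,\R)$, the signed Radon measures $\Theta^n_{k,q}(f)$ and $\Upsilon^n_{k,q}(f)$ act on $\phi\in C_c^\infty(\C^n)$ by
\begin{align*}
\int\phi\,d\Theta^n_{k,q}(f):=c_{n,k,q}D(f)\big[\phi(z)\theta^n_{k,q}\big],\qquad
\int\phi\,d\Upsilon^n_{k,q}(f):=c_{n,k,q}D(f)\big[\phi(z)\upsilon^n_{k,q}\big].
\end{align*}
\end{definition}

We use the Abel transform in the variable $t=|z|^2$, that is, $\A\phi(t):=\int_\R\phi(t+s^2)\,ds$. Its powers are given by $\A^m\phi(t)=\int_{\R^m}\phi(t+|x|^2)\,dx$.

\begin{lemma}\label{lem:abel}
$\A$ is a bijection of $C_c^\infty([0,\infty))$ onto itself.
\end{lemma}

\begin{proof}
Differentiation under the integral shows that $\A$ preserves this space. In polar coordinates, $\A^2\phi(t)=\pi\int_t^\infty\phi(s)\,ds$. Thus $\A^2$ is bijective with inverse $-\frac1\pi\frac{d}{dt}$, and so $\A$ is bijective.
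\end{proof}

The next result corresponds to \cite[Proposition 4.2 and Corollary 4.5]{Knoerr}. We obtain it by a pointwise substitution, in the way Klain functions of constant coefficient valuations are computed in \cite{BernigFu}.

\begin{proposition}\label{prop:restriction}
For $p\in I_k$, the density of the valuation \eqref{eq:representation} on $E_{k,p}$ is
\begin{align*}
z\mapsto\A^{2n-k}\phi_p(|z|^2)+\left(\frac{|z'|^2}{p}-\frac{\lambda|z''|^2}{k-2p}\right)\A^{2n-k}\psi_p(|z|^2),
\end{align*}
where the second summand is omitted if $p\notin I_k'$.
\end{proposition}

\begin{proof}
Let $E=E_{k,p}$. List the coordinates $x_j,y_j$ as $u_1,\dots,u_{2n}$ so that $u_1,\dots,u_k$ are the coordinates on $E$, and list the $\xi_j,\eta_j$ correspondingly as $v_1,\dots,v_{2n}$. Let $\omega\mapsto\omega^E$ be the substitution that keeps all coefficient functions and replaces
\begin{align*}
(du_a,dv_a)\ \text{ by }\ (0,du_a)\ \text{ for }a\le k,\qquad (du_a,dv_a)\ \text{ by }\ (du_a,0)\ \text{ for }a>k.
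\end{align*}
It respects wedge products. For $\omega$ of type $k$ and smooth $f\in\Conv(E,\R)$,
\begin{align}\label{eq:pullback}
G_{f\circ\pi_E}^*\omega=\det D^2f(\pi_Ez)\,\omega^E.
\end{align}
Indeed, both sides vanish on every monomial of type $k$ except $dv_1\wedge\dots\wedge dv_k\wedge du_{k+1}\wedge\dots\wedge du_{2n}$, for which both equal $\det D^2f(\pi_Ez)\,du_1\wedge\dots\wedge du_{2n}$.

Let $J_2:=\{1,\dots,p\}$, $J_1:=\{p+1,\dots,k-p\}$ and $J_0:=\{k-p+1,\dots,n\}$. From the definitions,
\begin{align*}
\theta_m^E=\sum_{j\in J_m}\sigma_j\qquad\text{for }m=0,1,2.
\end{align*}
If $q>p$, then $(\theta_0^E)^{n-k+q}=0$. If $q<p$, then $(\theta_1^E)^{k-2q-1}=0$. Hence $(\theta^n_{k,q})^E$ and $(\upsilon^n_{k,q})^E$ vanish for $q\ne p$, while $c_{n,k,p}(\theta^n_{k,p})^E=\sigma$.

Now let $p\in I_k'$, and let $\hat\sigma_j$ be the product of all $\sigma_l$ with $l\neq j$. Then
\begin{align*}
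c_{n,k,p}\big(\theta_0^{n-k+p}\wedge\theta_1^{k-2p}\wedge\theta_2^{p-1}\big)^E&=\frac1p\sum_{j\in J_2}\hat\sigma_j,\\
c_{n,k,p}\big(\theta_0^{n-k+p}\wedge\theta_1^{k-2p-1}\wedge\theta_2^{p}\big)^E&=\frac1{k-2p}\sum_{j\in J_1}\hat\sigma_j.
\end{align*}
For $j\in J_2$, the $\sigma_j$-term of $(\beta_1\wedge\beta_2)^E$ is $(x_jdx_j+y_jdy_j)\wedge(x_jdy_j-y_jdx_j)=|z_j|^2\sigma_j$. For $j\in J_1$, the $\sigma_j$-term of $(\beta_1\wedge\gamma_2)^E$ is $x_jdx_j\wedge x_jdy_j=x_j^2\sigma_j$. Writing $\pi_Ez=(z',z'')$, we get
\begin{align*}
c_{n,k,p}(\upsilon^n_{k,p})^E=\left(\frac{|z'|^2}{p}-\frac{\lambda|z''|^2}{k-2p}\right)\sigma.
\end{align*}
Insert these expressions into \eqref{eq:pullback} and integrate over $E^\perp$. This shows that the value of \eqref{eq:representation} at $f\circ\pi_E$ is the integral of the stated function against $\MA_E(f)$ for smooth $f$. By continuity, the same holds for all $f\in\Conv(E,\R)$.
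\end{proof}

\subsection{Proofs of the remaining main results}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The functionals \eqref{eq:representation} are smooth elements of $\VConv_k(\C^n)$ by Lemma \ref{lem:smooth}. They are $\U(n)$-invariant because the defining forms and the orientation are.

Conversely, let $\mu\in\VConv_k(\C^n)^{\U(n)}$ be smooth. By Theorem \ref{thm:vanishing}, $\mu$ equals \eqref{eq:representation} if and only if both have the same density on each $E=E_{k,q}$. By Proposition \ref{prop:restriction} and Lemma \ref{lem:abel}, existence and uniqueness of $\phi_q,\psi_q$ thus amount to the following claim: there are unique $a,b\in C_c^\infty([0,\infty))$ such that the density of $\mu$ satisfies
\begin{align}\label{eq:matching}
\rho_E(z)=a(|z|^2)+\left(\frac{|z'|^2}{q}-\frac{\lambda|z''|^2}{k-2q}\right)b(|z|^2),\qquad z\in E,
\end{align}
where the term with $b$ is omitted if $q\notin I_k'$.

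By Lemma \ref{lem:smooth}, $t\mapsto\rho_E(te_1)$ is smooth. It is also even and compactly supported. A smooth even function of $t$ is a smooth function of $t^2$ \cite{Whitney}, so $\rho_E(te_1)=r_1(t^2)$ with $r_1\in C_c^\infty([0,\infty))$. If $q\notin I_k'$, then $\rho_E$ is radial, and $a=r_1$ is the unique solution.

If $q\in I_k'$, we likewise have $\rho_E(te_{q+1})=r_2(t^2)$ with $r_2\in C_c^\infty([0,\infty))$. By Proposition \ref{prop:shape}, equation \eqref{eq:matching} is equivalent to
\begin{align*}
a(t)+\frac tq\,b(t)=r_1(t),\qquad a(t)-\frac{\lambda t}{k-2q}\,b(t)=r_2(t)\qquad\text{for }t\ge0.
\end{align*}
For $t>0$ this system has the unique solution
\begin{align*}
b(t)=\left(\frac1q+\frac\lambda{k-2q}\right)^{-1}\frac{r_1(t)-r_2(t)}{t},\qquad a(t)=r_1(t)-\frac tq\,b(t).
\end{align*}
Since $r_1(0)=\rho_E(0)=r_2(0)$, both functions extend to elements of $C_c^\infty([0,\infty))$. This proves the claim.
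\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
By Proposition \ref{prop:restriction}, the terms of \eqref{eq:representation} with index $q$ lie in $\VConv_{k,q}(\C^n)^{\U(n),sm}$. These spaces therefore span $\VConv_k(\C^n)^{\U(n),sm}$ by Theorem \ref{thm:smooth}. Suppose that $\sum_q\mu_q=0$ with $\mu_q\in\VConv_{k,q}(\C^n)^{\U(n),sm}$. Restricting the sum to $E_{k,q}$ gives $\pi_{E_{k,q}*}\mu_q=0$. Thus $\mu_q$ restricts to zero on every $E_{k,p}$, and $\mu_q=0$ by Theorem \ref{thm:vanishing}.
\end{proof}

\end{document}
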